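# On Losik's theorem on the cohomology of diffeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a connected oriented $n$-manifold and $m>2n$. Losik asserted that $H^m(W_n,\mathrm O(n))$ embeds in the diagonal cohomology of $\operatorname{Vect}M$, in $H^m_{\rm cont}(\operatorname{Diff}M,\mathbb R)$ for acyclic $M$, and in $H^{m-n}_{\rm cont}(\operatorname{Diff}_+M,\mathbb R)$ for closed $M$. We prove that his three maps are nonzero on every class that is nonzero in $H^m(W_n)$, the groups being given the compact-open $C^\infty$ topology. For $n\le3$, and for $m=2n+1$, this is injectivity. For $n\ge4$ the first and third maps need not be injective.

## 1. Introduction

Let $D$ be the diffeomorphism group of a connected oriented $n$-manifold $M$, and $D_+$ its orientation preserving subgroup. Let $W_n$ be the Lie algebra of formal vector fields. Write $H^*(G)$ for the continuous real cohomology of a group $G$, and $H^*_\Delta(M)$ for the total diagonal cohomology of $\operatorname{Vect}M$ with values in forms.

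For closed $M$, Bott [B] obtained classes in $H^{n+1}(D_+)$ from $H^{2n+1}(W_n,\mathrm O(n))$. Losik [L] considered, for all $m>2n$, three maps:
$$\begin{aligned}
F&:H^m(W_n,\mathrm O(n))\to H^m_\Delta(M),\\
h&:H^m(W_n,\mathrm O(n))\to H^m(D)&&\text{if }H^i(M,\mathbb R)=0\text{ for }i>0,\\
h&:H^m(W_n,\mathrm O(n))\to H^{m-n}(D_+)&&\text{if $M$ is closed.}
\end{aligned}$$
His main theorem [L, 4.9] says that $F$ is injective, and his corollaries 4.10 and 4.11 say the same of $h$. The argument assumes that
$$K^m=\ker\bigl(H^m(W_n,\mathrm O(n))\to H^m(W_n)\bigr)$$
is zero. Nariman [N, end of §1] has already recorded that this assumption fails.

We prove that **the kernel of each of the three maps lies in $K^m$**. This gives injectivity when $n\le3$ or $m=2n+1$. It differs from the printed assertions in two ways.

1. For every $n\ge4$, the main theorem as printed is false for $M=\mathbb R^n$, and $h$ is not injective for closed hyperbolic $M$ (Examples 4.9 and 4.10). So a correction is unavoidable. We do not determine $h$ on $K^m$ for acyclic $M$, nor whether some unrelated monomorphism exists.
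2. We use the compact-open $C^\infty$ topology on $D$. For closed $M$ this is the topology of [L]. For open $M$ the Lie group topology of [KM] used there is finer, and we claim nothing about it.

The idea for $F$ is to evaluate a diagonal cochain at one point. This replaces the filtration, the spectral sequence and the curvature computations of [L] by a few lines. The statements on $h$ need more, because a primitive of a group cocycle need be neither local nor differentiable. We reduce both to one fact: the corresponding class of $\operatorname{Diff}_c\mathbb R^n$ has no bounded representative.

The closest recent work is [N]. It computes $H^*(D)$ for closed $M$, using the theorem of Bott–Segal [BS] and Haefliger [H] and a comparison theorem of Brown and Szczarba. We use none of these results. Lemma 4.2 is, however, an algebraic form of the fact that spherical classes survive looping, and is suggested by [BS, H]. Lemma 4.3 is a Nash–Moser iteration; quasi-invariant measures on groups of diffeomorphisms of finite smoothness are due to Shavgulidze [S]. The use of disjoint copies in Lemma 4.4 is familiar from bounded cohomology [MN].

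Section 2 recalls Vey's bases and the Gelfand–Kazhdan construction. Section 3 defines the maps and proves the corrected main theorem. Section 4 treats the groups and ends with the counterexamples.

Throughout, $m>2n$, and signs that depend only on degrees are suppressed.

## 2. Preliminaries

### 2.1. Continuous cochains

Let $G$ act on a complex $K$ of topological vector spaces. Denote by $C^*(G;K)$ the total complex of continuous equivariant maps $G^{p+1}\to K^q$, and put $C^*(G)=C^*(G;\mathbb R)$. For an open set $U$, let $D_U$ be the group of diffeomorphisms with compact support in $U$. A cochain on $D_U$ is called continuous, or smooth, if it is so on the diffeomorphisms supported in each fixed compact set.

Suppose that an equivariant map $K\to K'$ is a homotopy equivalence through continuous linear maps, not necessarily equivariant. Then $C^*(G;K)\to C^*(G;K')$ is a quasi-isomorphism, because its $p$th column is the induced map on all continuous functions on $G^p$.

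If $H^i(M,\mathbb R)=0$ for $i>0$, this applies to $\mathbb R\to\Omega^*(M)$ and, for $G\subset D_+$, to $\int_M:\Omega^*_c(M)\to\mathbb R[-n]$. Indeed, the Čech–de Rham homotopies of a locally finite good cover are continuous. They reduce these complexes to the cochains and chains of the nerve, which contract onto $\mathbb R$.

### 2.2. Vey's bases

Let $P\subset W_n$ be the algebra of polynomial vector fields. Its chain complex $\Lambda P$ is graded by the weights of the Euler field, and $C^*(W_n)$ is its graded dual. Hence $H^*(W_n)$ and $H_*(P)$ are dual.

We recall the following from [F, G]. For $1\le r\le n$ there are cochains $\Gamma_r\in C^{2r-1}(W_n)$ and $\Psi_r=d\Gamma_r$. All $\Psi_r$, and the $\Gamma_r$ with odd $r$, are relative to $\mathrm O(n)$. A product $\Psi_{r_1}\cdots\Psi_{r_k}$ vanishes if $|r|=\sum r_i>n$. Consider the cocycles
$$\Gamma_{p_1}\cdots\Gamma_{p_l}\Psi_{r_1}\cdots\Psi_{r_k},\qquad p_1<\dots<p_l,\quad r_1\le\dots\le r_k,\quad |r|\le n<p_1+|r|.\tag{2.1}$$
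Vey's theorem gives two bases.

- The cocycles with $p_1\le r_1$ form a basis of $H^{>0}(W_n)$.
- The cocycles in which all $p_i$ are odd, and no odd $r_i$ is less than $p_1$, form a basis of $H^{>2n}(W_n,\mathrm O(n))$.

In the first basis $2|r|\ge p_1+|r|>n$. So, as is well known, *the product of any two of its cocycles is the zero cochain*.

If $n\le3$ or $m=2n+1$, then $K^m=0$. Indeed, in these cases an element of the second basis with $r_1<p_1$ has $l=1$. Exchanging $p_1$ and $r_1$ changes it by the coboundary of $\Gamma_{r_1}\Gamma_{p_1}\Psi_{r_2}\cdots\Psi_{r_k}$. This exchange maps the second basis injectively into the first.

### 2.3. Forms on the space of jets of metrics

Let $J\to M$ be the bundle of jets of Riemannian metrics, and $S(M)$ the space of frames of infinite order. Normal coordinates give an equivariant map $J\to S(M)/\mathrm O(n)$. The Gelfand–Kazhdan form [F] therefore turns each $\nu\in C^m(W_n,\mathrm O(n))$ into a $D$-invariant form on $J$, again denoted by $\nu$. This respects products and differentials.

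Fix a metric $\gamma$ and pull $\nu$ back by
$$\Theta:D\times M\to J,\qquad \Theta(g,x)=g\cdot j_x\gamma .$$
The result is left invariant. Inserting vector fields at $g=e$ gives its components
$$\nu^{(q)}(X_1,\dots,X_{m-q})\in\Omega^q(M).$$
Their values at $x$ depend only on the jets of the $X_i$ at $x$. By the definition of the Gelfand–Kazhdan form,
$$\nu^{(0)}(X_1,\dots,X_m)(x)=\nu(j_xX_1,\dots,j_xX_m),\tag{2.2}$$
where $j_xX$ is the Taylor series in normal coordinates at $x$. If $\nu$ is a cocycle, then
$$d\nu^{(q)}=d_M\nu^{(q-1)}.\tag{2.3}$$
Here $d$ is the Lie algebra differential for trivial coefficients, and $d_M$ is the exterior derivative.

## 3. Cocycles on groups and on vector fields

### 3.1. The maps $h$

Let $\nu$ be a relative $m$-cocycle. For $g_0,\dots,g_p\in D$, pull it back by
$$\Delta^p\times M\to J,\qquad (t,x)\mapsto j_x\Bigl(\sum t_i\,g_{i*}\gamma\Bigr),$$
and integrate over $\Delta^p$, as in [B]. We obtain forms $\hat\nu_p(g_0,\dots,g_p)\in\Omega^{m-p}(M)$. By Stokes' theorem, $\hat\nu=\sum\hat\nu_p$ is a cocycle of $C^*(D;\Omega^*(M))$. Since $m>n$, we have $\hat\nu_0=0$, and $\hat\nu_p(g_0,\dots,g_p)$ is supported in the union of the supports of the $g_i$.

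For closed $M$ put $h(\nu)=[\int_M\hat\nu]$. For acyclic $M$ let $h(\nu)\in H^m(D)$ correspond to $[\hat\nu]$ under the isomorphism of 2.1.

Adding the tautological jet as one more vertex of the simplex shows that $\hat\nu$ is cohomologous to $\nu$ in $C^*(D;\Omega^*(J))$. Thus these are Losik's classes, which he obtains by moving $\nu$ along the double complex.

### 3.2. The map $F$

Consider the continuous alternating maps $(\operatorname{Vect}M)^p\to\Omega^q(M)$ whose value at a point depends only on the germs of the arguments there. With the differentials $d$ and $d_M$ they form a double complex, with total cohomology $H^*_\Delta(M)$. Put $F(\nu)=[\sum_q\nu^{(q)}]$.

Losik lets vector fields act on forms by Lie derivatives. This is the same total complex of invariant forms on $D\times M$, bigraded by means of the tangent vectors $(-X,X(x))$ instead of $(X,0)$. His map is also induced by $\Theta^*$.

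**3.3. Theorem.** *The kernel of $F$ lies in $K^m$. It equals $K^m$ if $M$ is parallelizable.*

*Proof.* Choose normal coordinates at a point $x$. Given a diagonal cochain, take its component with values in functions and evaluate it at $x$. The result depends only on germs, so it is defined on vector fields that are polynomial in these coordinates. This is a chain map to the cochain complex of $P$. By (2.2) it sends $\sum\nu^{(q)}$ to $\nu|_P$. If $F(\nu)=0$, then $\nu$ vanishes on $H_m(P)$, so it is zero in $H^m(W_n)$.

If $M$ is parallelizable, an orthonormal frame field lifts $\Theta$ to $S(M)$. Then $F$ factors through $H^m(W_n)$. ∎

## 4. The main cocycle

From here through Theorem 4.7, $\nu$ is a relative $m$-cocycle that is **nonzero in $H^m(W_n)$**. In 4.1–4.4 we work on $\mathbb R^n$, with the flat metric unless stated otherwise.

### 4.1. Killing the homology of a coalgebra

A *coalgebra* will mean a cocommutative differential graded coalgebra $C=\mathbb R\oplus C_1\oplus C_2\oplus\cdots$, such as the chain complex $\Lambda\mathfrak g$ of a Lie algebra. Call it *$j$-acyclic* if $H_i(C)=0$ for $0<i\le j$.

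We use the algebraic Whitehead tower (cf. [Q, Appendix B]). Let $j\ge2$, and let $\tau:C_j\to V$ be a linear map vanishing on boundaries. Place $V$ in degree $j-1$, and let $\operatorname{Sym}V$ be the free graded commutative algebra with $V$ primitive. Put
$$C^\tau=C\otimes\operatorname{Sym}V,\qquad \partial(x\otimes s)=\partial x\otimes s+\sum\pm\,x'\otimes\tau(x'')s,$$
where $\sum x'\otimes x''$ is the coproduct of $x$. This is a coalgebra projecting to $C$.

Filtering by the degree in $C$ gives a spectral sequence with $E^2=H_*(C)\otimes\operatorname{Sym}V$, whose first differential $d^j$ is induced by $\tau$. We read off three facts.

(a) If $C$ is $(j-1)$-acyclic and $\tau$ induces $H_j(C)\cong V$, then $C^\tau$ is $j$-acyclic. For $j=2$ one also uses that $V\otimes V\to\Lambda^2V$ is onto.

(b) A quasi-isomorphism $C'\to C$ induces a quasi-isomorphism $C'^\tau\to C^\tau$.

(c) Let $Q\subset C$ be a subcoalgebra with $H_i(C,Q)=0$ for $i<k$. Then the same holds for $(C^\tau,Q^\tau)$, and $H_k(C^\tau,Q^\tau)\cong H_k(C,Q)$.

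**4.2. Lemma.** *There is a cycle $z\in\Lambda^{m-n}\operatorname{Vect}_c\mathbb R^n$, a finite sum of exterior products, with $\int_{\mathbb R^n}\nu^{(n)}(z)\neq0$.*

*Proof.* Let $\mathfrak v_i$ be the algebra of vector fields on whose supports $x^1,\dots,x^i$ are bounded. By (2.3),
$$\eta_i=\int_{\mathbb R^i\times0}\nu^{(i)}$$
is an $(m-i)$-cocycle of $\mathfrak v_i$. We prove the following by induction on $i\le n$; the case $i=n$ gives the lemma.

*There are an $(m-i-1)$-acyclic coalgebra $S$, a morphism $S\to\Lambda\mathfrak v_i$, and a cycle of $S$ on which $\eta_i$ is nonzero.*

*The case $i=0$.* The unit and the first Vey basis span a subalgebra of $C^*(W_n)$ with zero differential and zero products in positive degrees. Let $T$ be its dual. Then $\Lambda P\to T$ is a quasi-isomorphism of coalgebras, and all elements of $T$ of positive degree are primitive. Choose $t\in T_m$ on which the class of $\nu$ is nonzero.

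Apply (a) to $T$ for $j=2,\dots,m-1$, and pull each $\tau$ back to the corresponding coalgebra over $\Lambda P$. At each step $t\otimes1$ is again a primitive cycle, since $\tau$ vanishes in degrees $0$ and $m$. By (b) we obtain an $(m-1)$-acyclic $S\to\Lambda P\subset\Lambda\mathfrak v_0$ with a cycle on which $\nu$ is nonzero. Finally, $\eta_0|_P=\nu$ by (2.2).

*The inductive step.* Let $i<n$ and $k=m-i\ge3$. Put
$$\mathfrak p=\{(X,Y)\in\mathfrak v_i\times\mathfrak v_i:\ Y=0\text{ for }x^{i+1}\ll0,\quad Y=X\text{ for }x^{i+1}\gg0\}.$$
The projection $(X,Y)\mapsto X$ is onto $\mathfrak v_i$, with kernel $\mathfrak v_{i+1}$. Let $\alpha_X,\alpha_Y$ be the pullbacks of $\nu^{(i+1)}$ by the two projections, and put
$$\theta=\int_{\mathbb R^i\times(-\infty,0]}\alpha_Y+\int_{\mathbb R^i\times[0,\infty)}(\alpha_Y-\alpha_X).$$
Both integrands have compact support on their domains. By (2.3) and Stokes' theorem, $d\theta$ is the pullback of $\eta_i$ by $(X,Y)\mapsto X$. The restriction of $\theta$ to the kernel is $\eta_{i+1}$.

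The algebra $\mathfrak p$ acts trivially on $H_*(\mathfrak v_{i+1})$. Indeed, on a given chain, $(X,Y)$ acts as $\chi Y\in\mathfrak v_{i+1}$ for a suitable cutoff function $\chi$, and inner derivations act trivially on homology. Also $H_1(\mathfrak v_{i+1})=0$, as one sees by cutting off $\partial_a$ and $x^a\partial_a$ in the identity
$$2f\partial_a=[\partial_a,x^af\partial_a]+[f\partial_a,x^a\partial_a].$$

Let $E$ be the fibre product of the coalgebras $S$ and $\Lambda\mathfrak p$ over $\Lambda\mathfrak v_i$. It contains $Q=\Lambda\mathfrak v_{i+1}$, and a linear splitting of $\mathfrak p\to\mathfrak v_i$ identifies it with $S\otimes Q$ as a graded coalgebra. Filter by the degree in $S$, as in the Hochschild–Serre spectral sequence. Since the action is trivial, the pair $(E,Q)$ has $E^2=H_{>0}(S)\otimes H_*(Q)$. Hence
$$H_j(E,Q)=0\quad(j<k),\qquad H_k(E,Q)\cong H_k(S).$$

In particular $H_j(Q)\cong H_j(E)$ for $j\le k-2$. So for $j=2,\dots,k-2$ in turn, we may choose $\tau$ on $E$ whose restriction to $Q$ satisfies (a), and pass to $(E^\tau,Q^\tau)$. By (c) the displayed relations persist.

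We end with a pair $(E',Q')$, where $Q'$ is $(k-2)$-acyclic, and a chain $y\in E'_k$ with $\partial y\in Q'$ and $\eta_i(y)\ne0$. Then
$$\eta_{i+1}(\partial y)=\theta(\partial y)=\eta_i(y)\ne0,$$
so $Q'$ is the required coalgebra. ∎

The next lemma is a substitute for Haar measure. It will let us differentiate continuous cochains along the vector fields occurring in $z$.

**4.3. Lemma.** *Let $\mathcal X\subset\operatorname{Vect}_c\mathbb R^n$ be finite. There are a compact set $L$ of diffeomorphisms supported in one ball, a probability measure $\mu$ on $L$, and a constant $C$ such that*
$$\Bigl|\int_L\frac d{ds}\Big|_{s=0}\varphi(e^{sX}g)\,d\mu(g)\Bigr|\le C\max_L|\varphi|$$
*for all $X\in\mathcal X$ and all smooth functions $\varphi$ on $D_{\mathbb R^n}$.*

*Proof.* We compose random diffeomorphisms $f_1,f_2,\dots$, each of which absorbs most of the error left by the preceding ones. We may assume that the fields are supported in the unit ball, and we may multiply them by a small constant. Write $\|\cdot\|_k$ for the $C^k$ norm. Put $N_j=N^{(3/2)^j}$, where $N\geq2$ is chosen below. All constants are independent of $j$ and $N$.

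*Construction.* Choose $\chi_j$ equal to $1$ for $|x|\le2-2^{1-j}$, supported in $|x|\le2-2^{-j}$, with $\|\chi_j\|_k\le C_kN_j^k$. Let $E_j$ be the family of the $O(N_j^n)$ fields
$$\chi_j\cos\langle\xi,x\rangle\,\partial_a,\qquad \chi_j\sin\langle\xi,x\rangle\,\partial_a\qquad(\xi\in\mathbb Z^n,\ |\xi|\le N_j).$$
For a field $R$ supported in $|x|\le2-2^{1-j}$, truncate its Fourier series on $[-\pi,\pi]^n$ and multiply by $\chi_j$. This gives $S_jR=\sum_{e\in E_j}\lambda_e(R)e$, where $|\lambda_e(R)|\le\|R\|_0$ and
$$\|S_jR\|_k\le C_kN_j^{n+k}\|R\|_0,\qquad \|R-S_jR\|_0\le C_kN_j^{n-k}\|R\|_k,$$
the second estimate holding for $k>n$.

Introduce a variable $t_e\in[-1,1]$ for every $j$ and $e\in E_j$. Starting with $R_0=X$, define
$$a_{j-1}=\exp(-N_{j-1})+\sup_{X,t}\|R_{j-1}\|_0,\qquad \varepsilon_j=N_j^{n+1}a_{j-1},$$
$$u_j=\varepsilon_j\sum_{e\in E_j}t_ee,\qquad f_j=\mathrm{id}+u_j,\qquad R_j=(Df_j)^{-1}\bigl(R_{j-1}\circ f_j-S_jR_{j-1}\bigr).$$
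The field $R_j$ is supported in $|x|\le2-2^{-j}$, and
$$\|u_j\|_k\le C_kN_j^{2n+1+k}a_{j-1}.$$

*Estimates.* We show inductively that $a_{j-1}\le N_j^{-6n-6}$. For $j=1$ this holds if $N$ is large and the fields are then scaled down.

Assume the bound up to the index $j$. Then $\|u_j\|_k\le C_kN_j^{k-2}$. So for large $N$ we have $\sum_{i\le j}\|Du_i\|_0\le\frac14$, and $f_j$ is a diffeomorphism.

In the variable $N_jx$, the derivatives of $f_j$ of each positive order are uniformly bounded. Hence the norms $b_{j,k}=\max_{i\le k}N_j^{-i}\|D^iR_j\|_0$ satisfy $b_{j,k}\le C_k(b_{j-1,k}+1)$. They grow at most exponentially in $j$, and therefore
$$\|R_j\|_k\le C_kN_j^{k+1}.\tag{4.1}$$
Next, splitting $R_{j-1}$ into $S_jR_{j-1}$ and the remainder gives
$$\|R_j\|_0\le C\|u_j\|_0\|S_jR_{j-1}\|_1+C\|R_{j-1}-S_jR_{j-1}\|_0 .$$
By (4.1), the last term is at most $C_kN_j^{n-k}N_{j-1}^{k+1}\le C_kN_j^{n+1-k/3}$. Thus, for every $s$,
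$$a_j\le CN_j^{3n+2}a_{j-1}^2+C_sN_j^{-s}.\tag{4.2}$$
So $a_j\le CN_j^{-9n-10}\le N_{j+1}^{-6n-6}$ for large $N$. This completes the induction.

Now fix $N$. By (4.2), a bound $a_{j-1}=O(N_j^{-s})$ with $s\ge6n+6$ implies the same bound with $s+\frac23$ in place of $s$. Hence $a_{j-1}$ decays faster than every power of $N_j$. It follows that $\sum_j\|u_j\|_k<\infty$ for all $k$. By interpolation with (4.1), $R_j\to0$ in $C^\infty$.

*The measure.* By the chain rule, the maps $g_j=f_1\circ\dots\circ f_j$ are bounded in every $C^k$, and they converge in $C^\infty$, uniformly in $t$. The limit $g(t)$ satisfies $\|Dg-1\|_0<1$, so it is a diffeomorphism.

Let $L$ be the image of the cube of all $t$. It is compact and contains every $g_j(t)$. Let $\mu$ be the image of the product measure $\prod\rho(t_e)\,dt_e$, where $\rho$ is a smooth probability density supported in $(-1,1)$.

The definition of $R_j$ gives, by induction,
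$$X\circ g_j=v_j(g_j)+Dg_j\cdot R_j,\qquad v_j=\sum_{i\le j}\sum_{e\in E_i}\frac{\lambda_e(R_{i-1})}{\varepsilon_i}\,\frac{\partial}{\partial t_e}.$$
The coefficient of $\partial/\partial t_e$ does not depend on $t_e$, and its absolute value is at most $N_i^{-n-1}$. Integration by parts therefore bounds the mean of $v_j(\varphi\circ g_j)$ by
$$C\,\|\rho'\|_{L^1}\Bigl(\sum_iN_i^{-1}\Bigr)\max_L|\varphi|.$$
The term $d\varphi(Dg_j\cdot R_j)$ tends to zero uniformly. Letting $j\to\infty$ proves the lemma. ∎

**4.4. Lemma.** *For any metric on $\mathbb R^n$, the cocycle $c=\int_{\mathbb R^n}\hat\nu$ of $D_{\mathbb R^n}$ is not of the form $\delta b+a$ with $b$ continuous and $a$ bounded.*

*Proof.* Put $p=m-n\ge2$. Joining two metrics by a segment changes $c$ by the coboundary of an integral over $[0,1]\times\Delta^{p-1}\times\mathbb R^n$. Its integrand has compact support, since $p-1\ge1$. So we may take the metric flat.

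On smooth cochains we have the van Est chain map
$$(\mathrm{vE}\,\phi)(X_1,\dots,X_p)=\sum_\sigma\operatorname{sgn}\sigma\;\partial_{s_1}\cdots\partial_{s_p}\big|_{s=0}\,\phi\bigl(e,e^{s_1X_{\sigma1}},\dots,e^{s_pX_{\sigma p}}\bigr).$$
The cochain $c$ is the integral of a $p$-form on the space of metrics over the simplex with vertices $g_{i*}\gamma$. Hence $\mathrm{vE}\,c$ is the pullback of this form by $g\mapsto g_*\gamma$. Since $j_x(g_*\gamma)=\Theta(g,g^{-1}x)$, that pullback is $\int_{\mathbb R^n}\nu^{(n)}$. So $(\mathrm{vE}\,c)(z)\ne0$ for the cycle $z$ of Lemma 4.2.

Apply Lemma 4.3 to the fields occurring in $z$, and put
$$\phi^\mu(g_0,\dots,g_p)=\int\phi(g_0y_0,\dots,g_py_p)\,d\mu(y_0)\cdots d\mu(y_p).$$
This is a chain map on smooth cochains. It is homotopic to the identity by the prism operator
$$\phi\mapsto\sum_i(-1)^i\int\phi(g_0,\dots,g_i,g_iy_i,\dots,g_{p-1}y_{p-1})\prod d\mu(y_j).$$
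Thus $\ell(\phi)=(\mathrm{vE}\,\phi^\mu)(z)$ vanishes on coboundaries of smooth cochains, and $\ell(c)\ne0$. Lemma 4.3, applied in each of $p$ variables in turn, gives
$$|\ell(\phi)|\le C\max_{L^{p+1}}|\phi|.$$

Suppose that $c=\delta b+a$. Let $B$ be an open ball with $L\subset D_B$. Sending $g\in D_B$ to the product of $q$ disjoint translates of $g$ is a homomorphism, and it pulls $c$ back to $qc$. So on $D_B$,
$$qc=\delta b_q+a_q,\qquad \sup|a_q|\le\sup|a|,$$
with $b_q$ continuous.

The cochain $b_q$ is a continuous function of the elements $g_0^{-1}g_i$. Smooth functions of finitely many values of a diffeomorphism separate points. By the Stone–Weierstrass theorem there is therefore a smooth cochain $b'$ with $|b_q-b'|\le1$ on $L^p$. Then
$$q\,|\ell(c)|=|\ell(qc-\delta b')|\le C\,(\sup|a|+p+1).$$
This is impossible for large $q$. ∎

### 4.5. The results on groups

**4.6. Theorem.** *If $M$ is closed, then $h(\nu)\ne0$ in $H^{m-n}(D_+)$.*

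*Proof.* Take an open set $U\cong\mathbb R^n$ in $M$. The restriction of $\int_M\hat\nu$ to $D_U$ is $\int_U\hat\nu$. By Lemma 4.4 it is not a coboundary. ∎

**4.7. Theorem.** *If $H^i(M,\mathbb R)=0$ for $i>0$, then $h(\nu)\neq0$ in $H^m(D)$.*

*Proof.* Suppose that $h(\nu)=0$, so that $\hat\nu=\delta\beta$ in $C^*(D_+;\Omega^*(M))$. By 2.1 there is an $n$-cocycle $\omega\in C^*(D_+;\Omega^*_c(M))$ with $\int_M\omega=1$. Then
$$\int_M\omega\cup\hat\nu=\delta b,\qquad b=\int_M\omega\cup\beta .$$
A sequence of diffeomorphisms whose supports leave every compact set converges to the identity. So by continuity there is a compact set $Z$ such that, on $D_{M\setminus Z}$, the cochain $b$ is bounded and the values of $\omega$ are supported in $Z$.

Consider three presheaves of complexes on $M$:
$$A(U)=C^*(D_U),\qquad \bar A(U)=A(U)/\{\text{bounded cochains}\},\qquad T(U)=C^*(D_U;\Omega^*(U)).$$
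On $D_U$ the values of $\hat\nu$ have compact support in $U$. Hence
$$I(\alpha)=\int_U\alpha\cup\hat\nu$$
is a morphism $T\to\bar A$ of degree $m-n$. Both $\omega\in T(M)$ and $b\in\bar A(M)$ restrict to zero outside $Z$, and $I(\omega)=\delta b$. We shall contradict this in the compactly supported hypercohomology $\mathbb H^*_c$ of the associated sheaves.

Their cohomology sheaves are constant. Indeed, let $\mathcal F$ be $H^s(A)$ or $H^s(\bar A)$, and let $V$ be the stalk at $0$ of the same presheaf on $\mathbb R^n$. For connected $U$, a germ of an oriented chart in $U$ gives a map $\mathcal F(U)\to V$. Any two such germs differ by an element of $D_U$, by the disc theorem [P]. Inner automorphisms act trivially on cohomology, through a homotopy that preserves boundedness. So the map does not depend on the chart, and it identifies the sheaf of $\mathcal F$ with the constant sheaf $V$. Finally, $A\to T$ is a quasi-isomorphism on balls by 2.1.

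By Poincaré duality, $H^r_c(M;V)$ is $V$ for $r=n$ and zero otherwise. Hence, for each of our complexes, $\mathbb H^{n+s}_c$ is naturally the stalk of the $s$th cohomology sheaf. In particular $\mathbb H^n_c(T)=\mathbb R$, and $I$ sends $1$ to the germ of the class of $\int_U\hat\nu$ in $H^{m-n}(\bar A)$. By Lemma 4.4 this class is nonzero on every ball. So $I$ is injective on $\mathbb H^n_c(T)$.

The class of $\omega$ is nonzero, because the morphism $T\to\Omega^*$, $\alpha\mapsto\alpha_0(e)$, sends it to a form of integral $1$. Therefore $I(\omega)$ is nonzero in $\mathbb H^m_c(\bar A)$. This contradicts $I(\omega)=\delta b$. ∎

Together with 2.2 and Theorem 3.3, these theorems give the following.

**4.8. Corollary.** *The map $F$ and both maps $h$ are injective if $n\le3$ or $m=2n+1$. For every $n$ they take the cocycles (2.1) with all $p_i$ odd and $p_1\le r_1$ to linearly independent classes. In particular, Bott's classes are linearly independent.*

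**4.9. Example.** Let $n\ge4$, let $p$ be the largest odd number not exceeding $n$, and put
$$\kappa=\Gamma_p\Psi_2^2 .$$
Its degree is $2p+7>2n$. It belongs to the second Vey basis, so it is nonzero in $H^*(W_n,\mathrm O(n))$. Since $p+2>n$, we have $\Psi_p\Psi_2=0$, and therefore
$$\kappa=d(\Gamma_2\Gamma_p\Psi_2)\quad\text{in }C^*(W_n).$$
By Theorem 3.3, $F(\kappa)=0$ for $M=\mathbb R^n$. This contradicts [L, 4.9].

**4.10. Example.** Let $M$ be closed and hyperbolic, with $n\ge4$. We show that $h(\kappa)=0$. The use of the sphere at infinity for such questions is known; see [BFJ].

The Borel construction of $D_+$ acting on $M$ is $BD_x$, where $D_x$ is the stabilizer of a point. Let $\xi$ be its vertical tangent bundle. Lift $g\in D_x$ to a diffeomorphism $\tilde g$ of hyperbolic space fixing a chosen lift of $x$. Rescaling deforms the homomorphism $g\mapsto\tilde g$ to the derivative at $x$. So this homomorphism defines $\xi$ as a topological $\mathbb R^n$-bundle.

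By Mostow rigidity, $\tilde g$ is at bounded distance from a unique isometry $\rho(g)$, and $\rho:D_x\to\mathrm{SO}(n,1)$ is a locally constant homomorphism. Both $\tilde g$ and $\rho(g)$ extend to the closed ball, with the same boundary values. By Alexander's trick they define isomorphic topological bundles.

The bundle defined by $\rho$ underlies a vector bundle $\xi'$ such that $\xi'\oplus\mathbb R$ is flat. Chern–Weil theory and the topological invariance of rational Pontrjagin classes now give $p_1(\xi)=0$ in real cohomology.

Replace $J$ by jets of a large finite order. The cohomology of the Borel construction is computed by the simplicial de Rham complex $\Omega^*(D_+^\bullet\times J)$; see [BSS], and [KM] for de Rham's theorem on these Fréchet manifolds. Discarding the components of positive degree along $D_+$ maps this complex to $C^*(D_+;\Omega^*(J))$.

The form $\Psi_2$ is the trace of the squared curvature of an invariant connection on the pullback of $TM$. Hence this map takes $p_1(\xi)$ to a nonzero multiple of $[\Psi_2]$. So $\Psi_2$ is a coboundary in the algebra $C^*(D_+;\Omega^*(J))$. The same is then true of its product $\kappa$ with the cocycle $\Gamma_p\Psi_2$. Thus $h(\kappa)=0$, contrary to [L, 4.11].
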